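\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\H{\mathbb H}
\def\la{\lambda}
\def\na{\nabla}
\def\al{\alpha}
\def\lt{\left}
\def\rt{\right}

\title{Universal eigenvalue inequalities with the spectral gap\\ in the hyperbolic spaces $\H^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: 35P15, 58J50}
\footnotetext{\emph{Key words and phrases}: Yang inequality, Cheng's conjecture, Dirichlet eigenvalues, inhomogeneous membranes, hyperbolic spaces}
\renewcommand{\thefootnote}{\arabic{footnote}}

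\begin{abstract}
Q.-M. Cheng conjectured that the Dirichlet eigenvalues of a bounded domain in $\H^n$, once the spectral gap $(n-1)^2/4$ is subtracted, satisfy Yang's inequality with the Euclidean coefficient $4/n$. We prove this inequality for all domains and dimensions, with the sharp coefficient $4/n$ and with $(n-1)^2/4-1/2$ in place of the gap. With the whole gap, we lower the coefficient $4$ of Cheng and Yang in every dimension $n\geq3$, to a value of the form $4/n+O(n^{-2})$. The exact conjecture remains open, but we establish the growth rate that it predicts: the shifted eigenvalues satisfy $\mu_{k+1}\leq C_nk^{2/n}\mu_1$, where the exponent and the shift are both optimal and $C_n\to1$ as $n\to\infty$. The proofs transplant the problem to a Euclidean membrane and integrate a family of sum rules along a deformation of its density.
\end{abstract}

\section{Introduction}
Let $n\geq2$. Throughout the paper, $\H^n$ is the upper half space $\{(x,y):x\in\R^{n-1},\,y>0\}$ with the metric $g=y^{-2}(dx^2+dy^2)$ and the volume element $dV=y^{-n}dx\,dy$. For a non-empty bounded open set $\Omega\subset\H^n$, we write $\la_1\leq\la_2\leq\cdots$ for the Dirichlet eigenvalues of $-\Delta_g$ in $\Omega$, repeated according to multiplicity. No regularity of $\partial\Omega$ is assumed. The bottom of the spectrum of $\H^n$ is $(n-1)^2/4$ (see \cite{McKean}), and we put
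\[
\mu_i=\la_i-\frac{(n-1)^2}4>0 .
\]
The first result of this paper is the following inequality.

\begin{theorem}\label{T1}
Let $n\geq2$. For every bounded open set $\Omega\subset\H^n$ and every $k\geq1$,
\begin{equation}\label{eq:main}
\sum_{i=1}^k(\la_{k+1}-\la_i)^2\leq\frac4n\sum_{i=1}^k(\la_{k+1}-\la_i)\lt(\la_i-\frac{(n-1)^2}4+\frac12\rt).
\end{equation}
More precisely, the number $\frac12$ may be replaced by the smaller number $\frac14+\varepsilon(\mu_{k+1}+\frac14)$, where
\begin{equation}\label{eq:eps}
\varepsilon(z)=\frac12\lt(\sqrt{z^2+\frac{27}{64}}-z\rt)<\frac{27}{256\,z},\qquad z>0 .
\end{equation}
\end{theorem}

The inequality \eqref{eq:main} is universal, that is, no geometric quantity of $\Omega$ appears in it. It combines the Euclidean behaviour of the high eigenvalues with the spectral gap of $\H^n$. The coefficient $4/n$ cannot be lowered, since by Weyl's law the quotient of the two sides tends to $1$ as $k\to\infty$. The constant subtracted from $\la_i$ cannot exceed $(n-1)^2/4$, as one sees by taking $k=1$ and a large ball. So it is within $1/2$ of the best one, uniformly in $n$.

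Universal inequalities go back to Payne, P\'olya and Weinberger \cite{PPW} and to Hile and Protter \cite{HP}. Their results were strengthened by Yang \cite{Yang} (see also \cite{HS,Ash}), who proved that for bounded domains in $\R^n$
\begin{equation}\label{eq:Yang}
\sum_{i=1}^k(\la_{k+1}-\la_i)^2\leq\frac4n\sum_{i=1}^k(\la_{k+1}-\la_i)\la_i .
\end{equation}
For domains in the unit sphere, Cheng and Yang \cite{CY05} showed that \eqref{eq:Yang} holds when the last factor $\la_i$ is replaced by $\la_i+n^2/4$. On a general manifold, an isometric immersion into a Euclidean space gives a similar inequality, in which the added constant depends on the mean curvature of the immersion over $\Omega$ (see \cite{CC,EHI}). In the hyperbolic plane, the first results are due to Harrell and Michel \cite{HM} and Ashbaugh \cite{Ash}. For domains in $\H^n$, Cheng and Yang \cite{CY09} proved that
\begin{equation}\label{eq:kappa}
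\sum_{i=1}^k(\mu_{k+1}-\mu_i)^2\leq\kappa\sum_{i=1}^k(\mu_{k+1}-\mu_i)\mu_i
\end{equation}
with $\kappa=4$, and Cheng \cite{Cheng} conjectured that one can take $\kappa=4/n$ (see also \cite{Luo} for the statement). By the recursion formula of \cite{CY07}, the conjecture would give
\begin{equation}\label{eq:predicted}
\mu_{k+1}\leq\lt(1+\frac4n\rt)k^{2/n}\mu_1,
\end{equation}
whereas $\kappa=4$ gives only $\mu_{k+1}\leq5k^2\mu_1$.

The works closest to ours are those of Luo and Zheng \cite{LZ} and Luo \cite{Luo}. Put $\Lambda(\Omega)=\sup_\Omega y^2/\inf_\Omega y^2$. Using the conformal flatness of $\H^n$, Luo and Zheng proved \eqref{eq:main} with $4\Lambda(\Omega)/n$ in place of $4/n$ and $5/4$ in place of $1/2$. Luo proved \eqref{eq:kappa} with $\kappa=4\Lambda(\Omega)/n$, and also with $\kappa$ close to $4/n$ for domains lying in a thin tube around a geodesic. The factor $\Lambda(\Omega)$ is at least $e^{4R}$ when $\Omega$ contains a ball of radius $R$. Theorem \ref{T1} removes this factor from the inequality of Luo and Zheng.

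We now describe how this is done. After a conformal change, the numbers $\mu_i+\frac14$ become the eigenvalues of a Euclidean membrane with density $m=y^{-2}$. In Yang's argument for a membrane, each eigenvalue carries an unknown weight, namely the mean value of $1/m$ in the corresponding eigenstate. Bounding these weights by their extreme values is what produces $\Lambda(\Omega)$. Instead, we fix a level $z$ and study the family of eigenvalue problems
\[
\Delta v+zmv=w\,(m+c)\,v,\qquad c\geq0 .
\]
The number of positive eigenvalues $w_i(c)$ does not depend on $c$, and the unknown weights are exactly the logarithmic derivatives $-w_i'(c)/w_i(c)$. Thus Yang's argument becomes a differential inequality in $c$, and the weights disappear when we integrate it from $0$ to $\infty$.

The same deformation gives a second inequality, valid for membranes of arbitrary density. Together with Hardy's inequality and a lifting to $\R^{n+1}$, it allows us to keep the whole spectral gap.

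\begin{theorem}\label{T2}
Let $\Omega\subset\H^n$ be a bounded open set.
\begin{description}
\item (i) If $n\geq3$, then \eqref{eq:kappa} holds for all $k\geq1$ with
\[
\kappa=\frac{16}{3n-4}\quad\text{for }3\leq n\leq10,\qquad\qquad \kappa=\frac{4}{n-11/3}\quad\text{for }n\geq11 .
\]
\item (ii) If $n\geq2$, then for all $1\leq j\leq k$,
\begin{equation}\label{eq:growth}
\la_{k+1}-\frac{(n-1)^2}4\leq C_n\lt(\frac kj\rt)^{\frac2n}\lt(\la_j-\frac{(n-1)^2}4\rt),
\end{equation}
where
\[
C_n=\lt(1+\frac1n\rt)(9n+9)^{\frac1n}\lt(\frac{3n+7}{3n-5}\rt)^{1+\frac1n}=1+O\lt(\frac{\ln n}n\rt).
\]
\end{description}
\end{theorem}

Part (i) improves the theorem of Cheng and Yang for every $n\geq3$, and the ratio of its coefficient to the conjectured one tends to $1$ as $n\to\infty$. Part (ii) with $j=1$ is the prediction \eqref{eq:predicted}, with $C_n$ in place of $1+4/n$. The exponent $2/n$ in \eqref{eq:growth} is optimal by Weyl's law. The shift is optimal too, because every number larger than $(n-1)^2/4$ is the first eigenvalue of a ball. We emphasize that we do not prove Cheng's conjecture in its exact form, which is \eqref{eq:main} without the term $1/2$.

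Section 2 introduces the deformation and contains the two estimates on which everything rests (Lemma \ref{L2} and Theorem \ref{Tlog}). Theorems \ref{T1} and \ref{T2} are deduced from them in Section 3. Some further universal inequalities, for hyperbolic domains and for membranes, are collected in Section 4.

\section{Deformation of the density}
Let $D\subset\R^N$ be a bounded open set, and let $m,U$ be real bounded measurable functions on $D$ with $m\geq m_0>0$. Integrals without an indicated domain are Lebesgue integrals over $D$. On $H^1_0(D)$ we consider the form
\[
L(v,\varphi)=\int(\na v\cdot\na\varphi+Uv\varphi),
\]
and we denote by $\nu_1\leq\nu_2\leq\cdots$ the eigenvalues of the problem
\begin{equation}\label{eq:membrane}
L(v,\varphi)=\nu\int mv\varphi\qquad\text{for all }\varphi\in H^1_0(D).
\end{equation}
We assume that $\nu_1>0$. Fix $z>\nu_1$. In this section, $k$ is the number of indices $i$ with $\nu_i<z$.

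Put $K(v,\varphi)=L(v,\varphi)-z\int mv\varphi$. For $c\geq0$, let $w_1(c)\geq w_2(c)\geq\cdots$ be the eigenvalues of the problem
\begin{equation}\label{eq:pencil}
K(v,\varphi)=-w\int(m+c)v\varphi\qquad\text{for all }\varphi\in H^1_0(D),
\end{equation}
and let $v_1,v_2,\dots$ be corresponding real eigenfunctions, forming an orthonormal basis of $L^2(D,(m+c)dx)$. We do not need any regularity of the $v_j$ with respect to $c$. We have $w_j(0)=z-\nu_j$ and
\[
w_j(c)=\max_{\dim S=j}\ \min_{v\in S\setminus\{0\}}\frac{-K(v,v)}{\int(m+c)v^2},
\]
where $S$ runs over the subspaces of $H_0^1(D)$. Hence $w_j$ is continuous in $c$ and its sign does not depend on $c$. Since $-K(v,v)<z\int mv^2$ for $v\neq0$, we obtain
\begin{equation}\label{eq:signs}
z>w_1\geq\cdots\geq w_k>0\geq w_{k+1}\geq\cdots,\qquad\lim_{c\to\infty}w_1(c)=0 .
\end{equation}

We introduce the functions
\[
q=\frac1{m+c},\qquad\theta=cq\in[0,1),
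\]
which satisfy $mq=1-\theta$ and $\partial_c\theta=q(1-\theta)$. For a bounded real function $f$ on $D$, we write
\[
f_{ij}=\int(m+c)fv_iv_j,\qquad\qquad a_i=q_{ii}=\int v_i^2 .
\]
Parseval's identity reads $\sum_jf_{ij}\tilde f_{ij}=(f\tilde f)_{ii}$. Finally, we set
\[
M(f)=\sum_{i\leq k}w_if_{ii},\qquad\qquad\Gamma(f,\tilde f)=\sum_{i\leq k<j}\frac{w_i|w_j|}{w_i+|w_j|}\,f_{ij}\tilde f_{ij}.
\]
The functional $M$ is linear and order preserving. The form $\Gamma$ is bilinear and symmetric, and
\begin{equation}\label{eq:Gamma}
\Gamma(f,1)=0,\qquad\qquad 0\leq\Gamma(f,f)\leq M(f^2).
\end{equation}

Our first task is to differentiate such sums with respect to $c$. The next lemma is a form of the classical divided difference formula of perturbation theory. We use the notation $G[s,t]=(G(s)-G(t))/(s-t)$ for $s\neq t$, and $G[s,s]=G'(s)$.

\begin{lemma}\label{L1}
Let $h$ be real analytic on $(0,z)$ and let $F$ be a real polynomial. Put $G(w)=wh(w)$ for $0<w<z$ and $G(w)=0$ for $w\leq0$, with the convention $G[0,0]=0$. Then $\sum_{i\leq k}h(w_i)F(\theta)_{ii}$ is a $C^1$ function of $c\in[0,\infty)$, and
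\begin{equation}\label{eq:deriv}
\frac d{dc}\sum_{i\leq k}h(w_i)F(\theta)_{ii}=\sum_{i\leq k}h(w_i)\Big(q\big[(1-\theta)F'(\theta)+F(\theta)\big]\Big)_{ii}-\sum_{i,j}G[w_i,w_j]\,q_{ij}F(\theta)_{ij}.
\end{equation}
In particular,
\begin{equation}\label{eq:derivh}
\frac d{dc}\sum_{i\leq k}h(w_i)=-\sum_{i\leq k}w_ih'(w_i)a_i,
\end{equation}
and
\begin{equation}\label{eq:derivM}
\frac d{dc}M(F(\theta))=M\Big(q\big[(1-\theta)F'(\theta)-F(\theta)\big]\Big)+2\Gamma(q,F(\theta)).
\end{equation}
\end{lemma}

\begin{proof}
Only the pairs with $\min\{i,j\}\leq k$ contribute to the double series, and $G[w_i,w_j]$ is bounded for fixed $c$. So the series converges absolutely.

Let $\mathcal K$ be the self-adjoint operator in $L^2(D)$ associated with $K$. The functions $e_j=q^{-1/2}v_j$ form an orthonormal basis of $L^2(D)$. For complex $\zeta$ different from all the $w_j$, we have
\[
R(\zeta):=\big(\mathcal K+\zeta(m+c)\big)^{-1}=q^{1/2}\Big(\sum_j\frac{e_j\otimes e_j}{\zeta-w_j}\Big)q^{1/2},\qquad\partial_cR(\zeta)=-\zeta R(\zeta)^2 .
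\]
Fix $c_0\geq0$, and let $\gamma$ be a union of small disjoint circles around the distinct points of $\{w_1(c_0),\dots,w_k(c_0)\}$. For $c$ near $c_0$,
\[
A(c):=\sum_{i\leq k}h(w_i)\,v_i\otimes v_i=\frac1{2\pi\mathrm i}\oint_\gamma h(\zeta)R(\zeta)\,d\zeta .
\]
Thus $A$ is $C^1$ in the operator norm. Its difference quotients, and hence its derivative, have rank at most $2k$, so $A$ is also $C^1$ in the trace norm. By the residue theorem, the matrix of $q^{-1/2}A'(c)q^{-1/2}$ in the basis $(e_j)$ is
\[
-\frac1{2\pi\mathrm i}\oint_\gamma\frac{\zeta h(\zeta)\,q_{ij}}{(\zeta-w_i)(\zeta-w_j)}\,d\zeta=-G[w_i,w_j]\,q_{ij}.
\]
The sum to be differentiated equals $\operatorname{Tr}\big((m+c)F(\theta)A(c)\big)$, and
\[
\partial_c\big((m+c)F(\theta)\big)=F(\theta)+(1-\theta)F'(\theta).
\]
The product rule now gives \eqref{eq:deriv}. The choice $F=1$ gives \eqref{eq:derivh}.

If $h(w)=w$, then $G[w_i,w_j]=w_i+w_j$ for $i,j\leq k$, while
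\[
G[w_i,w_j]=\frac{w_i^2}{w_i+|w_j|}=w_i-\frac{w_i|w_j|}{w_i+|w_j|}\qquad\text{for }i\leq k<j .
\]
By Parseval's identity, the double series in \eqref{eq:deriv} equals $2M(qF(\theta))-2\Gamma(q,F(\theta))$. This proves \eqref{eq:derivM}.
\end{proof}

Next we derive, for fixed $c$, the usual sum rules for the coordinate functions (compare \cite{HS,Ash}). Let $1\leq\al\leq N$ and $X^\al_{ij}=(x_\al)_{ij}$. By \eqref{eq:pencil} and an integration by parts,
\begin{equation}\label{eq:gap}
(w_i-w_j)X^\al_{ij}=K(v_j,x_\al v_i)-K(v_i,x_\al v_j)=-2\int v_j\,\partial_\al v_i .
\end{equation}
The right-hand side is the $j$-th coefficient of $-2q\,\partial_\al v_i$ in the basis $(v_j)$. Therefore
\begin{equation}\label{eq:sumrules}
\sum_j(w_i-w_j)(X^\al_{ij})^2=-2\int x_\al v_i\,\partial_\al v_i=a_i,\qquad\sum_j(w_i-w_j)^2(X^\al_{ij})^2=4\int q\,(\partial_\al v_i)^2 .
\end{equation}
Yang's argument, in the form given to it by Harrell and Stubbe \cite{HS}, turns these identities into the following estimate.

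\begin{lemma}\label{L2}
Suppose that $U=0$ and that $m$ is positive and of class $C^2$ in a neighbourhood of $\overline D$. Then, for every $c\geq0$,
\begin{equation}\label{eq:diffYang}
-\frac{N+4}2\,\frac d{dc}\sum_{i\leq k}w_i^2\leq M\Big(q\big[4z(1-\theta)+2\Delta q\big]\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\sum_{i\leq k}\sum_jw_i(-w_j)(w_i-w_j)(X^\al_{ij})^2\geq0 .
\]
Indeed, the terms with $j\leq k$ cancel by antisymmetry, and the others are non-negative by \eqref{eq:signs}. We write $-w_j=(w_i-w_j)-w_i$, apply \eqref{eq:sumrules} and sum over $\al$. This gives
\[
N\sum_{i\leq k}w_i^2a_i\leq4\sum_{i\leq k}w_i\int q|\na v_i|^2 .
\]
Taking $v=v_i$ and $\varphi=qv_i$ in \eqref{eq:pencil}, we find
\[
\int q|\na v_i|^2=\int\Big(z(1-\theta)+\frac12\Delta q\Big)v_i^2-w_ia_i .
\]
Since $\int fv_i^2=(qf)_{ii}$, it follows that $(N+4)\sum_{i\leq k}w_i^2a_i$ is at most the right-hand side of \eqref{eq:diffYang}. It remains to use \eqref{eq:derivh} with $h(w)=w^2$.
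\end{proof}

The idea of reading a sum rule as a differential inequality in a parameter was used by Stubbe \cite{Stubbe}, with the semiclassical parameter of a Schr\"odinger operator. Here the parameter changes the density. Lemma \ref{L2} still involves the derivatives of $m$. They disappear if we measure $\partial_\al v_i$ in the norm dual to the energy, which leads to the second estimate of this section.

\begin{theorem}\label{Tlog}
Let $3\leq d\leq N$ be an integer, and suppose that
\begin{equation}\label{eq:hyp}
L(\varphi,\varphi)\geq\sum_{\al=1}^d\int(\partial_\al\varphi)^2\qquad\text{for all }\varphi\in H^1_0(D).
\end{equation}
Then, for every $z>0$,
\begin{equation}\label{eq:log}
(d-2)\sum_{\nu_i<z}\lt(\frac z{\nu_i}-1\rt)\leq d\sum_{\nu_i<z}\ln\frac z{\nu_i}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $z>\nu_1$. Let $c>0$, and put
\[
\tau_j=z-w_j>0,\qquad h(w)=\frac w{(z-w)^2},\qquad h_i=h(w_i),\qquad b_i=\sum_j\frac{q_{ij}^2}{\tau_j}.
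\]
The form
\[
E(v,\varphi)=L(v,\varphi)+zc\int v\varphi=K(v,\varphi)+z\int(m+c)v\varphi
\]
satisfies $E(v_i,v_j)=\tau_j\delta_{ij}$. We extend functions by zero outside $D$, denote the unitary Fourier transform by a hat, and write $\xi'=(\xi_1,\dots,\xi_d)$. We claim that
\begin{equation}\label{eq:dual}
\sum_j\frac1{\tau_j}\Big(\int fv_j\Big)^2\leq\int_{\R^N}\frac{|\hat f(\xi)|^2}{|\xi'|^2+zc}\,d\xi\qquad\text{for real }f\in L^2(D).
\end{equation}
To see this, let $s_J$ be the $J$-th partial sum of the series, and let $\varphi=\sum_{j\leq J}\tau_j^{-1}(\int fv_j)v_j$. Then $s_J=\int f\varphi=E(\varphi,\varphi)$. By \eqref{eq:hyp}, we have $E(\varphi,\varphi)\geq\int_{\R^N}(|\xi'|^2+zc)|\hat\varphi|^2d\xi$. The Cauchy--Schwarz inequality then bounds $s_J^2$ by $s_J$ times the right-hand side of \eqref{eq:dual}, and the claim follows.

We apply \eqref{eq:dual} to $f=\partial_\al v_i$ for $1\leq\al\leq d$ and to $f=\sqrt{zc}\,v_i$. The right-hand sides add up to $\int v_i^2=a_i$. In view of \eqref{eq:gap} and $q_{ij}=\int v_iv_j$, we obtain
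\begin{equation}\label{eq:dual2}
\sum_{\al=1}^d\sum_j\frac{(w_i-w_j)^2}{\tau_j}(X^\al_{ij})^2\leq4(a_i-zc\,b_i).
\end{equation}
As in Lemma \ref{L2}, antisymmetry and \eqref{eq:signs} give
\[
\sum_{i\leq k}\sum_j\frac{w_i}{\tau_i}\cdot\frac{-w_j}{\tau_j}\,(w_i-w_j)(X^\al_{ij})^2\geq0 .
\]
We insert the identity
\[
\frac{-w_j}{\tau_j}=\frac1{\tau_i}\lt(\frac{z(w_i-w_j)}{\tau_j}-w_i\rt)
\]
and sum over $\al\leq d$. By \eqref{eq:dual2} and the first identity in \eqref{eq:sumrules},
\begin{equation}\label{eq:step}
d\sum_{i\leq k}h_iw_ia_i\leq4z\sum_{i\leq k}h_i(a_i-zc\,b_i).
\end{equation}

To handle the terms $b_i$, we consider $Y(c)=\sum_{i\leq k}h_i\theta_{ii}$. Put $p(w)=w/(z-w)$ for $w<z$, and $p_j=p(w_j)$. For our choice of $h$, the function $G$ of Lemma \ref{L1} is $(p_+)^2$, where $s_+=\max\{s,0\}$. We have $p[w_i,w_j]=z/(\tau_i\tau_j)$, and the divided difference of $s\mapsto(s_+)^2$ at two points $s,t$ is at most $s_++t_+$. Hence
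\[
\sum_{i,j}G[w_i,w_j]\,q_{ij}^2\leq z\sum_{i,j}\frac{(p_i)_++(p_j)_+}{\tau_i\tau_j}\,q_{ij}^2=2z\sum_{i\leq k}h_ib_i .
\]
Formula \eqref{eq:deriv} with $F(\theta)=\theta=cq$ now yields
\[
Y'(c)\geq\sum_{i\leq k}h_i(a_i-2zc\,b_i).
\]
Together with \eqref{eq:step}, this shows that
\begin{equation}\label{eq:step2}
d\sum_{i\leq k}h_iw_ia_i\leq2z\sum_{i\leq k}h_ia_i+2zY'(c).
\end{equation}
Both sums in \eqref{eq:step2} are derivatives. Indeed, by \eqref{eq:derivh},
\[
\frac d{dc}\sum_{i\leq k}p_i=-z\sum_{i\leq k}h_ia_i,\qquad\frac d{dc}\sum_{i\leq k}\big(p_i-\ln(1+p_i)\big)=-\sum_{i\leq k}h_iw_ia_i .
\]
We have $Y(0)=0$. By \eqref{eq:signs} and $0\leq\theta_{ii}\leq1$, the numbers $Y(c),p_1,\dots,p_k$ tend to $0$ as $c\to\infty$. Integrating \eqref{eq:step2} over $(0,\infty)$, we conclude that
\[
d\sum_{i\leq k}\big(p_i-\ln(1+p_i)\big)\leq2\sum_{i\leq k}p_i\qquad\text{at }c=0 .
\]
Since $p_i=z/\nu_i-1$ at $c=0$, this is \eqref{eq:log}.
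\end{proof}

For $d\geq3$, the function $r\mapsto d\ln r-(d-2)(r-1)$ is strictly concave, vanishes at $r=1$ with positive slope, and tends to $-\infty$ as $r\to\infty$. We denote by $r_d$ its unique zero in $(1,\infty)$. For $\delta\geq0$ we have
\[
\ln(1+\delta)\leq\frac{\delta(6+\delta)}{6+4\delta},
\]
because the right-hand side minus the left-hand side vanishes at $0$ and has derivative $\delta^3/((1+\delta)(3+2\delta)^2)$. Taking $\delta=r_d-1$, we get
\begin{equation}\label{eq:rd}
r_d-1\leq\frac{12}{3d-8}.
\end{equation}

\begin{corollary}\label{Cor}
Under the assumptions of Theorem \ref{Tlog}, we have
\begin{equation}\label{eq:Yangd}
\sum_{\nu_i<z}(z-\nu_i)^2\leq(r_d-1)\sum_{\nu_i<z}(z-\nu_i)\nu_i\qquad\text{for }z>0,
\end{equation}
and
\begin{equation}\label{eq:count}
\#\{i:\nu_i<z\}\geq\lt(\frac z{r_ds}\rt)^{\frac d2}\#\{i:\nu_i\leq s\}\qquad\text{for }s>0,\ z\geq r_ds .
\end{equation}
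\end{corollary}

\begin{proof}
Both statements are trivial if $z\leq\nu_1$, so let $z>\nu_1$. Put $t_i=1-\nu_i/z\in(0,1)$ for $i\leq k$. Then \eqref{eq:log} says that $\sum_{i\leq k}t_i\chi(t_i)\geq0$, where
\[
\chi(t)=-\frac{d\ln(1-t)}t-\frac{d-2}{1-t}=2-\sum_{j\geq2}\Big(d-2-\frac dj\Big)t^{j-1}.
\]
Since $d-2-d/j\geq0$ for $j\geq3$, the function $\chi$ is concave on $[0,1)$. It is positive at $0$ and vanishes at $t_*=1-1/r_d$. Hence $\chi'(t_*)<0$ and $\chi(t)\leq|\chi'(t_*)|(t_*-t)$. It follows that $\sum_{i\leq k}t_i(t_*-t_i)\geq0$, that is,
\[
(1-t_*)\sum_{i\leq k}t_i^2\leq t_*\sum_{i\leq k}t_i(1-t_i).
\]
This is \eqref{eq:Yangd}.

Next, let $f(t)=t-1-\ln t$ for $t\geq1$ and $f(t)=0$ for $t<1$. This function is $C^1$ and non-decreasing. Put $\Phi(z)=\sum_if(z/\nu_i)$. Then \eqref{eq:log} reads
\[
\frac d2\,\Phi(z)\leq\sum_{\nu_i<z}\lt(\frac z{\nu_i}-1\rt)=z\Phi'(z),
\]
so $z^{-d/2}\Phi(z)$ is non-decreasing on $(0,\infty)$. Let $\bar r$ be the arithmetic mean of $z/\nu_1,\dots,z/\nu_k$. By \eqref{eq:log} and Jensen's inequality, $(d-2)(\bar r-1)\leq d\ln\bar r$, so $\bar r\leq r_d$. Consequently $\Phi(z)\leq\frac2dk(r_d-1)=kf(r_d)$. For $z\geq r_ds$ we conclude that
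\[
kf(r_d)\geq\Phi(z)\geq\lt(\frac z{r_ds}\rt)^{\frac d2}\Phi(r_ds)\geq\lt(\frac z{r_ds}\rt)^{\frac d2}f(r_d)\,\#\{i:\nu_i\leq s\},
\]
which proves \eqref{eq:count}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}
We begin by recalling three ways of writing the Dirichlet problem in $\Omega\subset\H^n$ in the form \eqref{eq:membrane}. Since $\Omega$ is bounded in $\H^n$, its closure is a compact subset of the open upper half space. The substitution $u=y^{(n-2)/2}v$ is therefore an isomorphism of $H^1_0(\Omega)$. An integration by parts in $y$ gives
\begin{equation}\label{eq:conformal}
\int_\Omega u^2dV=\int_\Omega\frac{v^2}{y^2}\,dx\,dy,\qquad\int_\Omega|\na_gu|_g^2\,dV=\int_\Omega\Big(|\na v|^2+\frac{n(n-2)}4\,\frac{v^2}{y^2}\Big)dx\,dy .
\end{equation}
Note that $\frac{(n-1)^2}4=\frac{n(n-2)}4+\frac14$.

\begin{description}
\item (A) Take $N=n$, $D=\Omega$, $m=y^{-2}$ and $U=0$. By \eqref{eq:conformal}, we have $\nu_i=\mu_i+\frac14$. Condition \eqref{eq:hyp} holds with $d=n$.

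\item (B) Take $N=n$, $D=\Omega$, $m=y^{-2}$ and $U=-\frac1{4y^2}$. Then $\nu_i=\mu_i$. By Hardy's inequality $\int(\partial_yv)^2\geq\frac14\int y^{-2}v^2$, condition \eqref{eq:hyp} holds with $d=n-1$.

\item (C) Take $N=n+1$, $D=\{(x,\eta)\in\R^{n-1}\times\R^2:(x,|\eta|)\in\Omega\}$, $m=|\eta|^{-2}$ and $U=0$. Condition \eqref{eq:hyp} holds with $d=n+1$. Write $\eta=(y\cos\omega,y\sin\omega)$, and expand $\varphi\in H^1_0(D)$ as $\varphi=(2\pi y)^{-1/2}\sum_{\ell\in\Z}\varphi_\ell(x,y)e^{\mathrm i\ell\omega}$ with $\varphi_\ell\in H^1_0(\Omega)$. Then
\[
\int_Dm|\varphi|^2=\sum_\ell\int_\Omega\frac{|\varphi_\ell|^2}{y^2}\,dx\,dy,\qquad\int_D|\na\varphi|^2=\sum_\ell\int_\Omega\Big(|\na\varphi_\ell|^2+\frac{\ell^2-\frac14}{y^2}|\varphi_\ell|^2\Big)dx\,dy .
\]
By (B), the eigenvalues of \eqref{eq:membrane}, counted with multiplicity, are the numbers $\mu_i+\ell^2$ with $i\geq1$ and $\ell\in\Z$.
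\end{description}
The passage in (C) between $\H^n$ and cylindrical coordinates is familiar from the study of Hardy--Sobolev--Maz'ya inequalities; see, for instance, \cite{MS}.

In the proofs below, the indices $i$ with $\la_i=\la_{k+1}$ contribute nothing to either side of \eqref{eq:main} or \eqref{eq:kappa}. So it does not matter whether we sum over $i\leq k$ or over $\la_i<\la_{k+1}$.

\begin{proof}[Proof of Theorem \ref{T1}]
We use (A), with an arbitrary $z>\nu_1$ and the notation of Section 2. Here $q=y^2/(1+cy^2)$ and $1-\theta=1/(1+cy^2)$, so that
\[
\Delta q=\frac{2(1-3cy^2)}{(1+cy^2)^3}=2(1-4\theta)(1-\theta)^2 .
\]
Lemma \ref{L2} becomes
\begin{equation}\label{eq:hypYang}
-\frac{n+4}2\,\frac d{dc}\sum_{\nu_i<z}w_i^2\leq M\Big(q\big[4z(1-\theta)+4(1-4\theta)(1-\theta)^2\big]\Big).
\end{equation}
We shall bound the right-hand side by a derivative. Let
\[
\beta=z+\sqrt{z^2+\frac{27}{64}},\qquad\text{so that}\qquad2\beta-\frac{27}{32\beta}=4z,\qquad2\beta=4z+4\varepsilon(z).
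\]
Define
\[
F(\theta)=\beta(1-\theta)-4\theta(1-\theta)^2,\qquad\psi=q(1-\theta)^2 .
\]
Then $F(\theta)=\beta-\beta cq-4c\psi$ and
\[
(1-\theta)F'(\theta)-F(\theta)=\frac d{d\theta}\Big(\beta(1-\theta)^2-4\theta(1-\theta)^3\Big)=-2\beta(1-\theta)-4(1-4\theta)(1-\theta)^2 .
\]
By \eqref{eq:derivM} and $\Gamma(q,1)=0$, we have
\begin{equation}\label{eq:MF}
-\frac d{dc}M(F(\theta))=M\Big(q\big[2\beta(1-\theta)+4(1-4\theta)(1-\theta)^2\big]\Big)+2\beta c\,\Gamma(q,q)+8c\,\Gamma(q,\psi).
\end{equation}
We complete the square in the last two terms, and use \eqref{eq:Gamma} and the bound $\theta(1-\theta)^3\leq27/256$. This gives
\begin{align*}
2\beta c\,\Gamma(q,q)+8c\,\Gamma(q,\psi)&\geq-\frac{8c}\beta\,\Gamma(\psi,\psi)\geq-\frac{8c}{\beta}\,M(\psi^2)\\
&=-\frac8\beta\,M\big(q\,\theta(1-\theta)^4\big)\geq-\frac{27}{32\beta}\,M\big(q(1-\theta)\big).
\end{align*}
By the choice of $\beta$, the right-hand side of \eqref{eq:MF} is at least the right-hand side of \eqref{eq:hypYang}. In other words, the function
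\[
c\longmapsto M(F(\theta))-\frac{n+4}2\sum_{\nu_i<z}w_i^2
\]
is non-increasing on $[0,\infty)$. By \eqref{eq:signs}, it tends to $0$ as $c\to\infty$, so it is non-negative at $c=0$. There $\theta=0$ and $w_i=z-\nu_i$, and we obtain
\begin{equation}\label{eq:allz}
(n+4)\sum_i(z-\nu_i)_+^2\leq4\big(z+\varepsilon(z)\big)\sum_i(z-\nu_i)_+ .
\end{equation}
Subtracting $4\sum_i(z-\nu_i)_+^2$ from both sides, we arrive at
\begin{equation}\label{eq:allz2}
n\sum_i(z-\nu_i)_+^2\leq4\sum_i(z-\nu_i)_+\big(\nu_i+\varepsilon(z)\big).
\end{equation}
For $z\leq\nu_1$ both sides vanish. Since $\nu_i=\mu_i+\frac14$, the choice $z=\mu_{k+1}+\frac14$ gives the second assertion of the theorem. Finally, $\varepsilon$ is decreasing and $\varepsilon(\frac14)=(\sqrt{31}-2)/16<\frac14$, so \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We start with part (i). If $n\geq11$, we apply \eqref{eq:Yangd} to (B) with $d=n-1$ and $z=\mu_{k+1}$. By \eqref{eq:rd}, this gives \eqref{eq:kappa} with $\kappa=12/(3n-11)$.

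Now let $3\leq n\leq10$. Suppose first that $\mu_{k+1}\leq1$. The eigenvalues of (C) with $\ell\neq0$ are larger than $1$, so those below $z=\mu_{k+1}$ are exactly the numbers $\mu_i<\mu_{k+1}$. Hence \eqref{eq:Yangd} and \eqref{eq:rd}, with $d=n+1$, give \eqref{eq:kappa} with the coefficient $12/(3n-5)$. For $n\geq3$, this is at most $16/(3n-4)$.

Suppose next that $\mu_{k+1}>1$, and take $z=\mu_{k+1}+\frac14$ in \eqref{eq:allz}. We have $\varepsilon(z)\leq\varepsilon(\frac54)=(\sqrt{127}-10)/16<\frac1{12}$, and therefore $z+\varepsilon(z)\leq\mu_{k+1}+\frac13\leq\frac43\mu_{k+1}$. Thus
\[
(n+4)\sum_{i=1}^k(\mu_{k+1}-\mu_i)^2\leq\frac{16}3\sum_{i=1}^k(\mu_{k+1}-\mu_i)^2+\frac{16}3\sum_{i=1}^k(\mu_{k+1}-\mu_i)\mu_i,
\]
which is \eqref{eq:kappa} with $\kappa=16/(3n-4)$.

We turn to part (ii), for which we use (C) with $d=n+1\geq3$. Put
\[
r=r_{n+1},\qquad z=\mu_{k+1},\qquad s=\Big(1+\frac1n\Big)\mu_j,\qquad t=\sqrt{\frac{\mu_j}n}=\sqrt{\frac s{n+1}} .
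\]
By \eqref{eq:rd}, we have $r\leq(3n+7)/(3n-5)$. If $z\leq rs$, then \eqref{eq:growth} is clear, so we assume that $z>rs$.

If $\mu_i+\ell^2<z$, then $i\leq k$ and $|\ell|<\sqrt z$. Hence (C) has at most $k(1+2\sqrt z)$ eigenvalues below $z$. If $i\leq j$ and $|\ell|\leq t$, then $\mu_i+\ell^2\leq s$. Hence (C) has at least $j(1+2\lfloor t\rfloor)\geq j(1+2t)/3$ eigenvalues not exceeding $s$. From \eqref{eq:count} and $\sqrt z\geq t$ we deduce that
\[
\lt(\frac z{rs}\rt)^{\frac{n+1}2}\leq\frac{3k}j\cdot\frac{1+2\sqrt z}{1+2t}\leq\frac{3k}j\cdot\frac{\sqrt z}t=3\sqrt{n+1}\ \frac kj\lt(\frac zs\rt)^{\frac12}.
\]
Therefore $z\leq(9n+9)^{1/n}r^{1+1/n}(k/j)^{2/n}s$, and \eqref{eq:growth} follows.
\end{proof}

\section{Other universal inequalities}
We end with three further consequences of the method. The first two concern hyperbolic domains. The third concerns Euclidean membranes, for which the classical version of Yang's inequality carries the factor $\sup m/\inf m$ (see \cite{Ash,AH}).

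\begin{theorem}\label{T4}
\leavevmode
\begin{description}
\item (i) Let $n\geq3$, let $\Omega\subset\H^n$ be a bounded open set, and put $\nu_i=\la_i-\frac{n(n-2)}4$. Then, for all $k\geq1$,
\begin{equation}\label{eq:logH}
(n-2)\sum_{i=1}^k\lt(\frac{\nu_{k+1}}{\nu_i}-1\rt)\leq n\sum_{i=1}^k\ln\frac{\nu_{k+1}}{\nu_i},
\end{equation}
and the quotient of the two sides tends to $1$ as $k\to\infty$.

\item (ii) Let $n\geq2$ and let $\Omega\subset\H^n$ be a bounded open set. Then the function
\[
t\longmapsto t^{\frac n2}\,e^{\lt(\frac{(n-1)^2}4-\frac12\rt)t}\sum_{i=1}^\infty e^{-t\la_i}
\]
is non-increasing on $(0,\infty)$.

\item (iii) Let $N\geq1$, let $D\subset\R^N$ be a bounded open set, and let $m$ be positive and of class $C^2$ near $\overline D$. Suppose that $\Delta(1/m)\leq2B$ in $D$ for a constant $B\geq0$. Then the Dirichlet eigenvalues of $-\Delta v=\nu mv$ satisfy
\begin{equation}\label{eq:super}
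\sum_{i=1}^k(\nu_{k+1}-\nu_i)^2\leq\frac4N\sum_{i=1}^k(\nu_{k+1}-\nu_i)(\nu_i+B),\qquad k\geq1 .
\end{equation}
\end{description}
\end{theorem}

In particular, Yang's inequality \eqref{eq:Yang} holds without any change for every membrane whose reciprocal density is superharmonic and $C^2$ up to a neighbourhood of the boundary.

\begin{proof}
The inequality \eqref{eq:logH} is Theorem \ref{Tlog} applied to (A). By Weyl's law, $\nu_i/i^{2/n}$ has a positive finite limit. Hence, by dominated convergence, the two sides of \eqref{eq:logH} divided by $k$ tend to
\[
(n-2)\int_0^1(t^{-2/n}-1)\,dt=2\qquad\text{and}\qquad n\int_0^1\ln(t^{-2/n})\,dt=2 .
\]
This proves (i).

For (ii) we use the well-known passage from Yang's inequality to the heat trace (see \cite{HS} for the Euclidean result). Put $\sigma_i=\mu_i+\frac12$. By \eqref{eq:allz2} with $z=s-\frac14$,
\[
n\sum_i(s-\sigma_i)_+^2\leq4\sum_i(s-\sigma_i)_+\sigma_i\qquad\text{for all }s>0 .
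\]
Multiplying by $e^{-ts}$ and integrating over $s>0$, we get $n\sum_ie^{-t\sigma_i}\leq2t\sum_i\sigma_ie^{-t\sigma_i}$. This says that the derivative of $t^{n/2}\sum_ie^{-t\sigma_i}$ is non-positive.

For (iii) we may assume that $z=\nu_{k+1}>\nu_1$. Put $\sigma=1/m$. Then $q=\sigma/(1+c\sigma)$, $1-\theta=1/(1+c\sigma)$, and
\[
\Delta q=\frac{\Delta\sigma}{(1+c\sigma)^2}-\frac{2c|\na\sigma|^2}{(1+c\sigma)^3}\leq2B(1-\theta).
\]
By \eqref{eq:derivM} and \eqref{eq:Gamma},
\[
-\frac d{dc}M(1-\theta)=2M\big(q(1-\theta)\big)+2c\,\Gamma(q,q)\geq2M\big(q(1-\theta)\big).
\]
Lemma \ref{L2} therefore gives
\[
-\frac{N+4}2\,\frac d{dc}\sum_{\nu_i<z}w_i^2\leq4(z+B)M\big(q(1-\theta)\big)\leq-2(z+B)\frac d{dc}M(1-\theta).
\]
Integrating over $c\in(0,\infty)$, we obtain $(N+4)\sum_i(z-\nu_i)_+^2\leq4(z+B)\sum_i(z-\nu_i)_+$, which is equivalent to \eqref{eq:super}.
\end{proof}

\end{document}
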